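\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M_l}
\newcommand{\Mi}{\mathcal M_l^{\infty}}
\newcommand{\Gn}{\widehat G}
\newcommand{\Rn}{\widehat R}
\newcommand{\Bn}{\widehat B}
\newcommand{\hn}{{\widehat h}}
\newcommand{\tn}{\widehat\theta}
\newcommand{\BV}{\widehat{\mathrm{BV}}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the gradient inequality\\ via a two-sided bias estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
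We give a short proof of the gradient inequality of Chichignoud and Loustau, the oracle inequality for anisotropic bandwidth selection in kernel empirical risk minimization. The selection rule, the confidence level and the constant $3$ are unchanged. One chain of inequalities bounds the bias estimate in the rule from above and from below, at every bandwidth, and the theorem follows by adding the penalty and minimizing. The usual pairwise inequality between the selected and the oracle bandwidth is not needed. The conclusion is slightly stronger than the original one, since it controls the bias--variance sum of the selected bandwidth itself. The argument applies to any penalty, and an example shows that the constant $3$ is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $R:\bR^m\to\bR$ be an unknown differentiable risk, and suppose that the goal is to estimate a minimizer
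\[
\theta^\star\in\argmin_{\theta\in\bR^m}R(\theta).
\]
In local $M$-estimation and in learning from noisy observations, the empirical risk available for this purpose contains a kernel, whose bandwidth has to be chosen from the data.

Bandwidth selection by comparison of estimators goes back to Lepski \cite{L90}. Goldenshluger and Lepski \cite{GL08,GL09,GL11} developed a version for linear estimators with anisotropic bandwidths (GL method). Lepski \cite{L18,L22} later formulated it in an abstract model; see also Bertin, Lacour and Rivoirard \cite{BLR16}. Chichignoud and Loustau \cite{CL15} reached nonlinear estimators by applying the comparison to the gradients of the empirical risks. Their main result, \cite[Theorem~1]{CL15}, is called the gradient inequality. Its proof, like that of \cite[Theorem~1]{L18}, turns on a pairwise inequality, which bounds the distance between two estimates by the sum of their selection criteria.

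The contribution of this paper is a proof of the gradient inequality without that step. It consists of two one-line displays and uses no outside result. The closest earlier argument is the noise-free computation of Goldenshluger and Lepski \cite[Section~2.2]{GL09}, from which we borrow a triangle inequality between biases. We apply it to every bandwidth, before any selection takes place. Since the earlier proofs are already elementary, the gain lies in length and structure, and we claim no new tool.

The rest of this section describes the idea and the framework. Section~\ref{sec:main} contains the theorem and its complete proof. Sections~\ref{sec:pen} and~\ref{sec:sharp} are complements on other penalties and on the optimality of the constant, and are proved in the Appendix. Section~\ref{sec:disc} compares the proof with earlier ones.

\subsection{The two-sided approach}

Write $G:=\nabla R$, and let $|\cdot|_2$ be the Euclidean norm. Following \cite{CL15}, we assess an estimator $\tn$ by its gradient excess risk
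\[
|G(\tn,\theta^\star)|_2:=|G(\tn)-G(\theta^\star)|_2 .
\]
At a minimizer of a kernel empirical risk, this quantity is at most the bias of the empirical gradient plus a variance term. The selection rule minimizes the same sum, with the bias replaced by an estimate. It is standard that this estimate is not too large. We observe that it is not too small either: at every bandwidth, it falls below the true bias by at most twice the oracle value. Minimizing the estimated sum therefore loses at most twice the oracle value, which gives the constant $3=1+2$.

\subsection{Kernel empirical risk minimization}\label{sec:kerm}

The framework is that of \cite{CL15}. The observations $Z_1,\dots,Z_n$ are i.i.d., $K:\bR^d\to\bR$ is an integrable kernel, and $\cH\subset(0,1]^d$ is a set of bandwidths. Put
\[
K_h(x):=(h_1\cdots h_d)^{-1}K(x_1/h_1,\dots,x_d/h_d).
\]
A loss $\ell_U(z,\theta)\ge0$ is attached to each kernel $U$ of the form $K_h$ or $K_h*K_\eta$. Outside a null event, which we discard, the maps $\theta\mapsto\ell_U(Z_i,\theta)$ are differentiable. The kernel empirical risk and its minimizer are
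\[
\Rn_h(\theta):=\frac1n\sum_{i=1}^n\ell_{K_h}(Z_i,\theta),
\qquad
\tn_h\in\argmin_{\theta\in\bR^m}\Rn_h(\theta).
\]
As in \cite{CL15}, the minimizers and expectations that appear in the definitions are assumed to exist. That paper also asks for a symmetric kernel with vanishing moments, a twice differentiable loss, and $\bE\Rn_h\to R$ pointwise as $h\to0$. The proof below does not need these conditions.

\section{Selection rule and gradient inequality}\label{sec:main}

For $h,\eta\in\cH$, the empirical gradient and its auxiliary version are
\[
\Gn_h(\theta):=\frac1n\sum_{i=1}^n\nabla\ell_{K_h}(Z_i,\theta),
\qquad
\Gn_{h,\eta}(\theta):=\frac1n\sum_{i=1}^n\nabla\ell_{K_h*K_\eta}(Z_i,\theta).
\]
Their expectations at fixed bandwidths are denoted by $G_h$ and $G_{h,\eta}$. Convolution is commutative, so $G_{h,\eta}=G_{\eta,h}$. For $T:\bR^m\to\bR^m$, let $\|T\|:=\sup_{\theta\in\bR^m}|T(\theta)|_2$, which is written $|T|_{2,\infty}$ in \cite{CL15}.

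\begin{definition}[Majorant, \cite{CL15}]\label{def:maj}
Let $l\ge1$ be an integer. A function $\M:\cH^2\to[0,\infty)$ is a \emph{majorant} if the event
\[
\Omega:=\bigl\{\|\Gn_{\lambda,\eta}-G_{\lambda,\eta}\|+\|\Gn_\eta-G_\eta\|\le\M(\lambda,\eta)\ \text{ for all }\lambda,\eta\in\cH\bigr\}
\]
has probability at least $1-n^{-l}$.
\end{definition}

Given a majorant, the variance term is $\Mi(h):=\sup_{\lambda\in\cH}\M(\lambda,h)$. The bias function and its estimate are
\begin{align*}
B(h)&:=\max\Bigl(\|G_h-G\|,\ \sup_{\eta\in\cH}\|G_{h,\eta}-G_\eta\|\Bigr),\\
\Bn(h)&:=\sup_{\eta\in\cH}\bigl\{\|\Gn_{h,\eta}-\Gn_\eta\|-\M(h,\eta)\bigr\}.
\end{align*}
The rule of Chichignoud and Loustau selects
\begin{equation}\label{eq:rule}
\hn\in\argmin_{h\in\cH}\BV(h),\qquad \BV(h):=\Bn(h)+\Mi(h).
\end{equation}

\begin{theorem}[Gradient inequality]\label{th:main}
Let $n,l\ge1$ be integers and let $\M$ be a majorant. On $\Omega$, and hence with probability at least $1-n^{-l}$,
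\begin{equation}\label{eq:main}
|G(\tn_\hn,\theta^\star)|_2\ \le\ \|G_\hn-G\|+\Mi(\hn)\ \le\ 3\inf_{h\in\cH}\bigl\{B(h)+\Mi(h)\bigr\}.
\end{equation}
\end{theorem}

The inequality between the outer terms is \cite[Theorem~1]{CL15}. The middle term is an addition. It depends on the data only through $\hn$, and shows that the selected bandwidth has both a small bias and a small variance term.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $h\in\cH$ such that $\varepsilon:=B(h)+\Mi(h)$ is finite. On $\Omega$, removing the hats changes $\|\Gn_{\lambda,\eta}-\Gn_\eta\|$ by at most $\M(\lambda,\eta)$. Hence, for every $\lambda\in\cH$,
\begin{equation}\label{eq:two}
B(\lambda)\ \ge\ \Bn(\lambda)\ \ge\ \|G_{\lambda,h}-G_h\|-2\Mi(h)\ \ge\ \|G_\lambda-G\|-2\varepsilon .
\end{equation}
The second step takes $\eta=h$ in the supremum. The third holds because $G_{\lambda,h}=G_{h,\lambda}$ and $G_h$ are within $B(h)$ of $G_\lambda$ and $G$, respectively. By \eqref{eq:two} and \eqref{eq:rule},
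\begin{equation}\label{eq:min}
\|G_\hn-G\|+\Mi(\hn)\ \le\ \BV(\hn)+2\varepsilon\ \le\ \BV(h)+2\varepsilon\ \le\ 3\varepsilon ,
\end{equation}
which gives the right inequality in \eqref{eq:main}. For the left one, $G(\theta^\star)=0=\Gn_\hn(\tn_\hn)$, so $|G(\tn_\hn,\theta^\star)|_2\le\|\Gn_\hn-G\|\le\|G_\hn-G\|+\Mi(\hn)$ on $\Omega$.
\end{proof}

Only finite quantities are subtracted in this proof, so it remains valid when some of the norms are infinite. If no $h$ gives a finite $\varepsilon$, the right inequality in \eqref{eq:main} is trivial.

\section{Application to general penalties}\label{sec:pen}

The chain \eqref{eq:two} does not involve the selection rule, and \eqref{eq:min} merely carries the penalty along. The term $\Mi$ in \eqref{eq:rule} can therefore be replaced by any other penalty, which may depend on the data.

\begin{corollary}\label{cor:pen}
Let $\pen:\cH\to[0,\infty]$, and let $\widetilde h$ minimize $\Bn+\pen$ over $\cH$. On $\Omega$,
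\[
\|G_{\widetilde h}-G\|+\pen(\widetilde h)\le\inf_{\lambda\in\cH}\{B(\lambda)+\pen(\lambda)\}+2\inf_{h\in\cH}\{B(h)+\Mi(h)\}.
\]
In particular, if $\pen=\kappa\Mi$ for some $\kappa>0$, then on $\Omega$,
\[
|G(\tn_{\widetilde h},\theta^\star)|_2\le\frac1{\min(\kappa,1)}\inf_{h\in\cH}\{3B(h)+(\kappa+2)\Mi(h)\}.
\]
\end{corollary}

The idea of using different constants inside and outside the supremum appears in Lacour and Massart \cite{LM16}, for a related rule in density estimation. In Corollary~\ref{cor:pen} only the outer constant is free, and the term subtracted inside $\Bn$ must still be a majorant.

\section{Application to Gaussian smoothing}\label{sec:sharp}

A noise-free local least squares problem shows that the proof of Theorem~\ref{th:main} loses nothing in the constant.

\begin{proposition}\label{prop:sharp}
For every $\delta\in(0,1)$, there is a problem with $d=m=1$, a Gaussian kernel and two bandwidths, satisfying all the conditions listed in Section~\ref{sec:kerm}, in which $\M\equiv0$ is a majorant, $\hn$ is unique, and
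\[
\inf_{h\in\cH}\{B(h)+\Mi(h)\}=1,\qquad |G(\tn_\hn,\theta^\star)|_2=3-\delta .
\]
\end{proposition}

Thus the constant $3$ cannot be lowered for the rule \eqref{eq:rule} under these assumptions. In the example, the upper bound on $\Bn$ in \eqref{eq:two} is attained at the oracle bandwidth, and the lower bound is attained at the selected one.

\section{Discussion}\label{sec:disc}

The proof in \cite{CL15} takes five displays. It splits $\Gn_\hn-G$ into three random terms and establishes the pairwise inequality
\begin{equation}\label{eq:pair}
\|\Gn_\hn-\Gn_{\hn,h}\|+\|\Gn_{\hn,h}-\Gn_h\|\le\BV(h)+\BV(\hn).
\end{equation}
It then bounds $\|\Gn_h-G\|$ and $\BV(h)$ separately, in terms of a random remainder. To get \eqref{eq:pair}, one evaluates two suprema, one of them at the random index $\hn$. One also adds and subtracts two majorants, and exchanges them so that each is absorbed by the penalty in the other criterion. The abstract proof in \cite{L18} has the same structure.

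The remainder is only bookkeeping, and could be removed from the proof in \cite{CL15} by working on $\Omega$. The structural saving in Section~\ref{sec:main} is that \eqref{eq:pair} and the exchange disappear. A single supremum is evaluated, at a fixed index, and the passage from one bandwidth to another involves only deterministic functions. For the same reason, the proof needs only the symmetry of the expectations $G_{h,\eta}$, whereas \eqref{eq:pair} uses the symmetry of the random functions $\Gn_{h,\eta}$.

The individual ingredients come from the GL method. The function $B$ is the analogue of the integrated bias of \cite{GL08}. The bound $\Bn\le B$ is used in \cite{CL15,L18}, and the last step of \eqref{eq:two} is the triangle inequality of \cite[Section~2.2]{GL09}. The reduction of the gradient excess risk to $\|\Gn_\hn-G\|$ is due to \cite{CL15}. Lepski \cite[proof of Theorem~2]{L18} also bounds the bias and the variance term of a selected parameter. He deduces the bias bound from the oracle inequality, while here the deduction runs the other way and costs nothing in the constant. We have not seen the two-sided bound \eqref{eq:two} stated for all bandwidths, although it is easily assembled from these sources.

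Finally, Theorem~\ref{th:main} takes the majorant as given, exactly as the original theorem does. The construction of majorants for clustering and robust regression in \cite[Sections~3 and~4]{CL15} is a separate problem about empirical processes, which we do not revisit.

\appendix
\section{Appendix}

\subsection{Proof of Corollary~\ref{cor:pen}}

Fix $h$ and $\varepsilon$ as in the proof of Theorem~\ref{th:main}. For every $\lambda\in\cH$, \eqref{eq:two} and the definition of $\widetilde h$ give
\[
\|G_{\widetilde h}-G\|+\pen(\widetilde h)
\le\Bn(\widetilde h)+\pen(\widetilde h)+2\varepsilon
\le B(\lambda)+\pen(\lambda)+2\varepsilon .
\]
Taking the infimum over $\lambda$ and over $h$ proves the first claim. The left inequality in \eqref{eq:main} holds at every bandwidth, since its proof does not use \eqref{eq:rule}. Therefore
\[
\min(\kappa,1)\,|G(\tn_{\widetilde h},\theta^\star)|_2\le\|G_{\widetilde h}-G\|+\kappa\Mi(\widetilde h),
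\]
and the previous display with $\lambda=h$ proves the second claim. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

By interpolation, choose a polynomial $u(t)=\sum_k a_kt^k$ with the values
\[
\begin{array}{c|cccccc}
t&0&1/3&2/3&1&4/3&2\\ \hline
u(t)&0&1&1&3-\delta&2-\delta&3-\delta
\end{array}
\]
Let $K$ be the standard Gaussian density, a symmetric kernel of order $1$, and let $\mu_{2k}$ be its moment of order $2k$. Put $f(x):=\sum_k a_kx^{2k}/\mu_{2k}$. Then $f(0)=0$ and $\int K_sf=u(s^2)$ for all $s>0$. Consider the loss
\[
\ell_U(z,\theta):=\frac12\int_\bR U(x)\bigl(\theta-f(x)\bigr)^2\,dx .
\]
For Gaussian $U$ it is nonnegative, smooth in $\theta$ and independent of $z$. As $s\to0$, $\ell_{K_s}(z,\theta)$ tends to $R(\theta):=\theta^2/2$, so that $\theta^\star=0$ and $G(\theta)=\theta$. Since $K_s*K_t=K_{\sqrt{s^2+t^2}}$,
\[
\Gn_s(\theta)=\theta-u(s^2),\qquad \Gn_{s,t}(\theta)=\theta-u(s^2+t^2).
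\]
These functions are not random, so $\M\equiv0$ is a majorant. Take $\cH=\{h,\lambda\}$ with $h^2=1/3$ and $\lambda=1$. Then
\begin{align*}
\Bn(h)&=\max\bigl(|u(2/3)-u(1/3)|,\ |u(4/3)-u(1)|\bigr)=1,\\
\Bn(\lambda)&=\max\bigl(|u(4/3)-u(1/3)|,\ |u(2)-u(1)|\bigr)=1-\delta .
\end{align*}
Hence $\hn=\lambda$ and $\tn_\hn=u(1)=3-\delta$, which is also the gradient excess risk. On the other hand, $B(h)=1$ and $B(\lambda)=3-\delta$, so the infimum equals $1$. \qed

\end{document}
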